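\documentclass[12pt]{amsart}
\usepackage[centertags]{amsmath}
\usepackage{amsfonts,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\Sc}{\mathcal S}
\newcommand{\Ac}{\mathcal A}
\newcommand{\Bc}{\mathcal B}
\newcommand{\Ec}{\mathcal E}
\newcommand{\Fc}{\mathcal F}
\newcommand{\Jc}{\mathcal J}
\newcommand{\Qc}{\mathcal Q}
\newcommand{\Rc}{\mathcal R}
\newcommand{\dd}{{\rm d}}
\newcommand{\EE}{\mathbb E}

\begin{document}

\title{The densities of the Bernoulli denominators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $n$ be the least even subscript of a Bernoulli number with a given
denominator. We show that the set of all subscripts with this denominator
has density $n^{-1+O(1/\log\log n)}$, and that the density is of order
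$1/(n\log n)$ for almost all such $n$. We also sharpen the inequality of
Pomerance and Wagstaff that compares two of these densities.
\end{abstract}
\maketitle

\section{Introduction}

In 1840 von Staudt and Clausen, working separately, found the denominators
of the Bernoulli numbers, the coefficients $B_n$ in
\[
\frac t{e^t-1}=\sum_{n\ge0}B_n\frac{t^n}{n!}.
\]
For even $n>0$, the denominator $D_n$ of $B_n$ is $\prod_{p-1\mid n}p$,
where $p$ runs over primes. Thus $D_2=6$, $D_4=30$, $D_6=42$, and the same
values keep returning: $D_{14}=D_{26}=6$ and $D_8=D_{68}=30$. This paper
asks how often they return.

Following Pomerance and Wagstaff \cite{PW}, for even $n>0$ we put
\[
\Sc_n=\{m>0\hbox{ even}:D_m=D_n\},
\]
and we let $\Fc=\{2,4,6,10,12,16,\dots\}$ be the set of least members of the
sets $\Sc_n$. By \cite[Proposition 1]{PW}, an even number lies in $\Fc$
exactly when it is a least common multiple of shifted primes $p-1$. So for
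$n\in\Fc$, every member of $\Sc_n$ is a multiple of $n$.

Erd\H os and Wagstaff \cite{EW} showed that $\Sc_n$ has a positive
asymptotic density $\dd(\Sc_n)$, and they asked for a lower bound.
Sunseri \cite{Sun} showed that none of these densities exceeds
$\dd(\Sc_2)$. Pomerance and Wagstaff \cite[Theorem~1]{PW} proved more
generally that if $a,b\in\Fc$ and $a\mid b$, then
\begin{equation}
\label{eq:PW}
\frac{\dd(\Sc_b)}{\dd(\Sc_a)}\le\frac1{\varphi(b/a)}
=\frac ab\prod_{r\mid b/a}\frac r{r-1},
\end{equation}
the product being over primes. In the other direction, Fan and Pomerance
\cite[Theorem 3]{FP} obtained $\dd(\Sc_n)\ge n^{-O(\tau(n))}$ for
$n\in\Fc$, where $\tau$ is the divisor function.

We show in Theorem \ref{thm:compare} that the product in \eqref{eq:PW} may
be restricted to the primes $r\le C_\epsilon a^\epsilon$, however large $b$
is. When $b/a$ has no such prime factor the bound becomes $a/b$, and this
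is best possible. One might hope to delete the product altogether, but
Theorem \ref{thm:sharp} shows that it cannot even be replaced by a constant.

For most $b$ much more is true. We prove in Theorem \ref{thm:typical} that
if $\psi(n)\to\infty$, then
\[
\frac1{\psi(n)\,n\log n}\le\dd(\Sc_n)\le\frac{\psi(n)}{n\log n}
\]
for all $n\in\Fc$ outside a subset of relative density 0. So for fixed $a$,
the true size of the ratio in \eqref{eq:PW} is almost always about
$1/(b\log b)$, with no divisibility hypothesis.

We also estimate the density for every $n\in\Fc$. Let
\[
\tau^*(n)=\sum_{d\mid n}\frac d{\varphi(d)},
\]
so that $\tau(n)\le\tau^*(n)\le\tau(n)n/\varphi(n)$ and
$\tau^*(uv)\le\tau^*(u)\tau^*(v)$. Theorems \ref{thm:lower} and
\ref{thm:upper} give
\[
\frac1{n\tau^*(n)}\ll\dd(\Sc_n)\ll\frac{\log n}{n\tau(n)^c}
\]
with an absolute constant $c>0$. In particular,
\[
n^{-1-(\log2+o(1))/\log\log n}\le\dd(\Sc_n)\le n^{-1}.
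\]
The lower bound answers the question of Erd\H os and Wagstaff, and it is
best possible apart from the constant $\log2$.

The letters $p,q,r,\ell$ are reserved for primes. We write $\omega(n)$ for
the number of distinct prime factors of $n$, and $P^+(n)$, $P^-(n)$ for the
largest and smallest of them. Constants are absolute unless we say otherwise.

\section{A lower bound for $\dd(\Sc_n)$}

Let $M=\prod_qq^{v_q}$ be a random formal product, where the exponents are
independent and $\Pr(v_q\ge i)=q^{-i}$ for $i\ge0$. If $m$ is an integer or
a formal product, let $m_{\le z}$ and $m_{>z}$ be its parts supported on
the primes $\le z$ and $>z$.

For even $n$, call $m$ {\it neutral for $n$} if $p-1\mid nm$ implies
$p-1\mid n$. A divisor of a neutral $m$ is neutral. If $m$ is neutral for
$n$ and $m'$ is neutral for $nm$, then $mm'$ is neutral for $n$. If $m$ is
not neutral for $n$, then $dh+1$ is prime for some $d\mid n$ and $h\mid m$
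with $h>1$. Put
\[
\delta(n)=\Pr(M\hbox{ is neutral for }n).
\]

\begin{lemma}
\label{lem:model}
For $n\in\Fc$ we have $\dd(\Sc_n)=\delta(n)/n$.
\end{lemma}
\begin{proof}
The members of $\Sc_n$ are the numbers $nm$ with $m$ neutral for $n$.
Impose the condition of neutrality only for $p\le y$. It then involves
finitely many divisibility conditions, so the density of the integers $m$
satisfying it is the probability that $M$ does. This probability decreases
to $\delta(n)$ as $y\to\infty$. By \cite[Theorem 2]{EW}, the upper density
of the integers divisible by some $p-1$ with $p>y$ tends to 0, and the
lemma follows.
\end{proof}

We record two consequences of Brun's sieve \cite[Theorem 2.2]{HR}. Let
$X\ge y\ge2$, and let $b\ne b'$ be positive integers. The number of $m\le X$
with $P^-(m)>y$ and $bm+1$ prime is
\begin{equation}
\label{eq:s1}
\ll\frac b{\varphi(b)}\frac X{(\log y)^2},
\end{equation}
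and the number for which $b'm+1$ is prime as well is
\begin{equation}
\label{eq:s2}
\ll\frac b{\varphi(b)}\frac{b'}{\varphi(b')}\frac X{(\log y)^3}
\prod_{\ell\mid b-b',\ \ell\nmid bb'}\Big(1+\frac1\ell\Big).
\end{equation}
Both bounds are uniform in $b$ and $b'$.

\begin{lemma}
\label{lem:tail}
For even $n$ and $z\ge2$, the probability that $M_{>z}$ is not neutral for
$n$ is $\ll(\tau^*(n)/\log z)^{1/2}$.
\end{lemma}
\begin{proof}
We may assume that $z$ is large. Let $q_0=z$, let $q_1<q_2<\cdots$ be the
primes dividing $M_{>z}$, and put
\[
Y_j=\tau^*(nq_1\cdots q_j)/\log q_j.
\]
With probability $1-O(1/z)$ the product $M_{>z}$ is squarefree. If it is
squarefree and not neutral, then $dq_{j+1}+1$ is prime for some $j\ge0$ and
some $d\mid nq_1\cdots q_j$.

Fix $q_1,\dots,q_j$. Then $q_{j+1}=q$ with probability at most $1/q$.
By \eqref{eq:s1} on dyadic intervals, the sum of $1/q$ over $q>q_j$ with
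$dq+1$ prime is $\ll d/(\varphi(d)\log q_j)$. So the event at step $j$ has
conditional probability $\ll\min\{1,Y_j\}\le Y_j^{1/2}$.

By Mertens' theorem, the conditional probability that
$\log q_{j+1}>u\log q_j$ is $(1+O(1/\log z))/u$, uniformly for $u\ge1$.
Hence the conditional mean of $(\log q_j/\log q_{j+1})^{1/2}$ is
\[
\int_0^1(1-t^2)\,dt+O(1/\log z)=\tfrac23+O(1/\log z).
\]
Since $\tau^*(q)=2+1/(q-1)$ and $\frac23\sqrt2<0.95$, we get
$\EE Y_{j+1}^{1/2}\le0.95\,\EE Y_j^{1/2}$. Thus
$\sum_j\EE Y_j^{1/2}\ll Y_0^{1/2}$, as required.
\end{proof}

The mean of $\tau^*(M_{\le z})^{1/2}$ is
$\prod_{q\le z}(1+(\sqrt2-1)/q+O(q^{-2}))\ll(\log z)^{\sqrt2-1}$.
So Lemma \ref{lem:tail}, applied to $nM_{\le z}$, also gives
\begin{equation}
\label{eq:trunc}
\delta(n)=\Pr(M_{\le z}\hbox{ is neutral for }n)
+O\big(\tau^*(n)^{1/2}(\log z)^{-0.08}\big).
\end{equation}

\begin{theorem}
\label{thm:lower}
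For $n\in\Fc$ we have $\dd(\Sc_n)\gg1/(n\tau^*(n))$. In particular,
$\dd(\Sc_n)\ge n^{-1-(\log2+o(1))/\log\log n}$ as $n\to\infty$.
\end{theorem}
\begin{proof}
Take $\log z=C\tau^*(n)$ with $C$ a large constant. By Lemma
\ref{lem:tail}, $M_{>z}$ is neutral for $n$ with probability at least
$\frac12$. Independently, $M_{\le z}=1$ with probability $\gg1/\log z$.
So $\delta(n)\gg1/\tau^*(n)$. The second assertion comes from the maximal
orders of $\tau(n)$ and $n/\varphi(n)$.
\end{proof}

Since $\dd(\Sc_b)\le1/b$, we can now compare densities when $a\nmid b$.

\begin{corollary}
There is a constant $C$ such that $\dd(\Sc_b)<\dd(\Sc_a)$ whenever
$a,b\in\Fc$ and $b>Ca\tau^*(a)$.
\end{corollary}

Table \ref{Ta:fit} illustrates Theorem \ref{thm:lower}. The entry
$\Delta_n$ is $n$ times the proportion of the integers up to $10^9$ that
lie in $\Sc_n$, taken from the counts in \cite{PW}. These are partial
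densities, and they play no part in the proofs.

\begin{table}[ht]
\caption{Partial densities compared with $1/(n\tau^*(n))$.}
\label{Ta:fit}
\begin{tabular}{|crrrrrrrr|} \hline
$n$ & 2 & 4 & 6 & 10 & 12 & 16 & 30 & 60 \\ \hline
$\Delta_n$ & .146 & .122 & .072 & .095 & .057 & .102 & .039 & .020 \\
$\Delta_n\tau^*(n)$ & .44 & .61 & .54 & .64 & .71 & .92 & .66 & .57 \\ \hline
\end{tabular}
\end{table}

\section{Primes of the form $bm+1$}

To bound $\delta(n)$ from above we must produce shifted primes. As in
\cite{FLP}, we look for them with a cofactor that has no small prime
factors. Throughout this section $y$ is large, and
\[
\Rc_y=\{m:y^{50}<m\le y^{100},\ P^-(m)>y\}.
\]
Note that $\tau^*(m)\le3^{100}$ for $m\in\Rc_y$. Call an even number
$b\le y$ {\it $y$-good} if
\[
\#\{m\in\Rc_y\cap(X,2X]:bm+1\hbox{ prime}\}
\ge c_0\frac b{\varphi(b)}\frac X{(\log y)^2}
\]
for all $X\in[y^{50},y^{99}]$, and {\it $y$-bad} otherwise. Here $c_0>0$ is
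a small constant, fixed by the next proof.

\begin{lemma}
\label{lem:good}
{\rm(i)} For each $A>0$, the sum of $\tau(b)^2/b$ over the $y$-bad numbers
is $\ll_A(\log y)^{-A}$. In particular, every even $b\le(\log y)^A$ is
$y$-good once $y$ is large in terms of $A$.

{\rm(ii)} There is an odd prime $\ell_0(y)$ such that every even
$b\le\exp((\log y)^{2/5})$ not divisible by $\ell_0(y)$ is $y$-good.
\end{lemma}
\begin{proof}
Put $E(x;k)=\max_{2\le t\le x}|\pi(t;k,1)-{\rm li}(t)/\varphi(k)|$. The
number of $m\in(X,2X]$ with $bm+1$ prime and $k\mid m$ is
\[
H\frac{\varphi(b)}{\varphi(bk)}+O(E(3bX;bk)),\qquad
H\asymp\frac{bX}{\varphi(b)\log y},
\]
with $H$ independent of $k$. Let $\ell_0$ be a prime exceeding a large
constant, and sift these $m$ by the primes up to $y$ other than $\ell_0$.
The linear sieve \cite[Theorem 11.13]{FI} with level $y^3$ leaves at least
\[
\frac{cH}{\log y}-O(R),\qquad R=\sum_{k\le y^3,\ \ell_0\nmid k}E(3bX;bk),
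\]
of them, for a constant $c>0$. If $\ell_0\le y$, Brun's sieve applied to
$m/\ell_0$ shows that $O(H/(\ell_0\log y))$ of the survivors are divisible
by $\ell_0$. So for a suitable $c_0$, the number $b$ is $y$-good provided
that $R\le X/(\log y)^3$ for all $X$.

For (i), take $\ell_0>y^3$. If $b$ is $y$-bad, there is a power of two
$x\in[y^{50},y^{101}]$ with
\[
\frac1b\ll\frac{(\log y)^3}x\sum_{k\le y^3}E(x;bk).
\]
Multiply by $\tau(b)^2$, sum over $b$ and $x$, and use the
Bombieri--Vinogradov theorem in the form
$\sum_{k\le x^{1/3}}\tau(k)^3E(x;k)\ll_Ax/(\log x)^A$; see
\cite[Section 2]{FLP}.

For (ii), we use the version of that theorem in which the exceptional
modulus is removed. There is a prime $\ell_0\gg\log\log y$ such that
\[
\sum_{k\le y^4,\ \ell_0\nmid k}E(x;k)\ll x\exp(-c'\sqrt{\log y})
\qquad(y^{50}\le x\le y^{101}),
\]
where $c'>0$. Here $\ell_0$ is the largest prime factor of the exceptional
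modulus in the Landau--Page theorem if there is one, and any prime above
$y^4$ if not; see \cite[Chapters 14, 20, 28]{Dav} or
\cite[proof of Theorem 3.2]{May}. For $\ell_0\nmid b$ this gives
$R\ll bX\exp(-c'\sqrt{\log y})$, which suffices.
\end{proof}

We shall let the multiplier run over the divisors of a number $N$, and we
need these to be spread among the residue classes of small primes. Put
\[
\kappa_\ell(N)=\frac1{\ell-1}\sum_{\substack{\chi\bmod\ell\\ \chi\ne\chi_0}}
\Big|\frac1{\tau(N)}\sum_{d\mid N}\chi(d)\Big|^2,
\]
and call $N$ {\it $y$-balanced} if
$\sum_{\ell\le\log y}\kappa_\ell(N)(\log\ell)/\ell\le1$. This property is
preserved if we decrease $y$, or multiply $N$ by a number coprime to it.

\begin{lemma}
\label{lem:balanced}
Let $L=\log\log y$, and let $\Qc$ consist of all but at most $L$ of the
primes $q$ with $L/8<\log\log q\le L/4$. Choose each $q\in\Qc$
independently with probability $\alpha_q\ge1/q$. The product of the chosen
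primes is $y$-balanced with probability $1-O(e^{-L/20})$.
\end{lemma}
\begin{proof}
For $\ell\le\log y$ and $q\in\Qc$ we have $\ell\le(\log q)^8$. By the
Siegel--Walfisz theorem, the term of $\chi\ne\chi_0$ has mean
\[
\prod_{q\in\Qc}\Big(1-\alpha_q\frac{1-\Re\chi(q)}2\Big)
\le\exp\Big(-\sum_{q\in\Qc}\frac{1-\Re\chi(q)}{2q}\Big)\ll e^{-L/16}.
\]
So the sum over $\ell$ has mean $O(Le^{-L/16})$, and we apply Markov's
inequality.
\end{proof}

\begin{lemma}
\label{lem:block}
Let $0<\eta\le1$. Suppose that $N$ is $y$-balanced, that
$\tau(N)\ge\eta\log y$, and that $b$ is an even number with $bN\le y$ and
$bd$ $y$-good for every $d\mid N$.

{\rm(i)} For $X\in[y^{50},y^{99}]$, there are $\gg\eta X/\log y$ numbers
$m\in\Rc_y\cap(X,2X]$ such that $bdm+1$ is prime for some $d\mid N$.

{\rm(ii)} Suppose $\eta=1$. Choose each prime $q\in(y,y^{100}]$
independently with a probability in $[1/q,2/q]$, and let $G$ be the product
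of those chosen. With probability at least an absolute constant $c_1>0$, we
have $G>1$ and $bdG+1$ is prime for some $d\mid N$.
\end{lemma}
\begin{proof}
For $m\in\Rc_y\cap(X,2X]$, let $w(m)$ be the sum of $\varphi(bd)/(bd)$ over
the $d\mid N$ with $bdm+1$ prime. Then $\sum w(m)\gg\tau(N)X/(\log y)^2$,
while \eqref{eq:s1} and \eqref{eq:s2} give
\[
\sum w(m)^2\ll\frac{\tau(N)X}{(\log y)^2}+\frac X{(\log y)^3}
\sum_{\substack{d,d'\mid N\\ d\ne d'}}\
\prod_{\substack{\ell\mid d-d'\\ \ell\nmid dd'}}\Big(1+\frac1\ell\Big).
\]
For any finite set of primes,
\[
\prod_\ell\Big(1+\frac1\ell\Big)\ll S:=1+\sum_\ell\frac{\log\ell}\ell,
\]
since the primes up to $e^S$ contribute a factor $O(S)$ and the others have
reciprocal sum at most 1. The primes $\ell>\log y$ dividing $d-d'$ add at
most 1 to $S$. For $\ell\le\log y$, the proportion of pairs with
$d\equiv d'\not\equiv0\pmod\ell$ is at most $1/(\ell-1)+\kappa_\ell(N)$. As
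$N$ is balanced, the sum over $d,d'$ is $O(\tau(N)^2)$. Hence
$\sum w(m)^2\ll\tau(N)^2X/(\eta(\log y)^3)$, and Cauchy's inequality
gives (i).

When $\eta=1$, the numbers $m$ from all the dyadic ranges have reciprocal
sum $\gg1$, and those that are not squarefree contribute $O(1/y)$. Each
squarefree $m\in\Rc_y$ has $\Pr(G=m)\gg1/m$, which proves (ii).
\end{proof}

We also need to create one shifted prime without creating others. A
qualitative result of this kind appears in the proof of \cite[Lemma 1]{FP}.

\begin{lemma}
\label{lem:single}
There is a constant $c_2>0$ with the following property. Let $b$ be
$y$-good, and let $W$ be a positive integer with
$\tau^*(W)\log\log(8bW)\le c_2\log y$. Consider the $m\in\Rc_y$ for which
$bm+1$ is prime and no other prime has the form $dh+1$ with $d\mid W$,
$h\mid m$, $h>1$. Their reciprocal sum is $\gg1/\log y$.
\end{lemma}
\begin{proof}
Let $U=b/(\varphi(b)\log y)$. The $m\in\Rc_y$ with $bm+1$ prime have
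reciprocal sum $\gg U$. Fix $d\mid W$. If $d\ne b$, those with $dm+1$ also
prime contribute
\[
\ll U\frac d{\varphi(d)}\frac{\log\log(8bW)}{\log y},
\]
by \eqref{eq:s2}. Next let $m=hh'$ with $h,h'>y$ and $dh+1$ prime.
By \eqref{eq:s1}, the sum of $1/h'$ for given $h$ is $O(U)$, and the sum of
$1/h$ is $\ll d/(\varphi(d)\log y)$. Summing over $d$, we lose $O(c_2U)$ in
all, which is acceptable for small $c_2$.
\end{proof}

\section{Many divisors force a small density}

From now on let
\[
y_j=\exp(100^j),\qquad\hbox{so that}\quad y_{j+1}=y_j^{100}.
\]
The blocks $(y_j,y_{j+1}]$ give independent chances to apply Lemma
\ref{lem:block}(ii). Repeating a trial at successive scales in this way
goes back to Maier and Tenenbaum \cite{MT}.

\begin{proposition}
\label{prop:many}
There is a constant $c>0$ such that the following holds for all large even
$n$ with $\tau(n)\ge(\log n)^{20}$. With probability $1-O(\tau(n)^{-c})$
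there is a prime $p$ with
\[
p-1\mid nM,\qquad P^+(p-1)>\exp(\tau(n)^{1/4}).
\]
\end{proposition}
\begin{proof}
Define $y$ and $L$ by $\log y=e^L=\tau(n)^{1/2}$, so that
$\log n\le e^{L/10}$. Let $\Jc$ be the set of $j$ with
$3L/4\le\log\log y_j\le L$; then $L\ll\#\Jc\le L$. Let $N_0$ be the product
of the primes $q\mid M$ with $L/8<\log\log q\le L/4$, omitting the primes
$\ell_0(y_j)$ for $j\in\Jc$. It is coprime to $n$, and
$\EE\log N_0\ll e^{L/4}$. By Lemma \ref{lem:balanced} and Markov's
inequality, with probability $1-O(e^{-L/40})$ it is $y$-balanced and
$\log N_0\le e^{0.28L}$. Fix such an $N_0$.

For $j\in\Jc$, let $n_j$ be the largest divisor of $n/2$ coprime to
$\ell_0(y_j)$. Then
\[
\tau(n_jN_0)\ge\frac{\tau(n)}{2+2\log n}\ge\log y_j,\qquad
\log(2n_jN_0)\le e^{0.3L}\le(\log y_j)^{2/5}.
\]
By Lemma \ref{lem:good}(ii) we may apply Lemma \ref{lem:block}(ii) at
$y_j$, with $b=2$, $N=n_jN_0$, and $G$ the product of the primes of $M$ in
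$(y_j,y_{j+1}]$. The probability that it fails for every $j\in\Jc$ is at
most $(1-c_1)^{\#\Jc}$. A success gives $p-1\mid nM$ with
$P^+(p-1)>y_j\ge\exp(\tau(n)^{3/8})$.
\end{proof}

\begin{theorem}
\label{thm:upper}
There are constants $c,c'>0$ such that
\[
\dd(\Sc_n)\ll\frac{\log n}{n\tau(n)^c}
\]
for all $n\in\Fc$, and $\dd(\Sc_n)<n^{-1-c'/\log\log n}$ for infinitely
many $n\in\Fc$.
\end{theorem}
\begin{proof}
Take $c\le1/20$. The first assertion is trivial unless $n$ is large and
$\tau(n)\ge(\log n)^{20}$. In that case the prime $p$ of Proposition
\ref{prop:many} has $p-1>n$, so $M$ is not neutral for $n$.

By \cite[Proposition 10]{APR}, there are infinitely many $m$ with at least
$m^{c''/\log\log m}$ divisors of the form $p-1$, where $c''>0$. The least
common multiple $n$ of these divisors lies in $\Fc$, and it has $n\le m$ and
$\tau(n)\ge m^{c''/\log\log m}$. So the second assertion follows from the
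first.
\end{proof}

\section{Comparing $\Sc_b$ with $\Sc_a$}

Let $t(b)$ be the largest positive integer $t$ such that $b$ has at least
$t^{1/3}$ distinct prime factors up to $t$. If there is no such integer,
let $t(b)=1$.

\begin{lemma}
\label{lem:t}
Let $b$ be even and $t=t(b)$. Then
\[
\sum_{r\mid b,\ r>u}\frac1r\ll u^{-2/3}\quad(u\ge t),\qquad
\delta(b)\ll\exp(-c_3t^{1/3}),
\]
where $c_3>0$ is a constant.
\end{lemma}
\begin{proof}
The first bound is partial summation. For the second we may assume that $t$
is large. Let $n$ be the product of the primes $r\le t$ dividing $b$. Then
$\log n\ll t$ and $\tau(n)\ge2^{t^{1/3}}$, so Proposition \ref{prop:many}
applies. Put $u=\exp(\tau(n)^{1/4})>t$. With probability $1-O(u^{-2/3})$,
the product $M_{>u}$ is coprime to $b$. In that case the prime $p$ of the
proposition has $p-1\mid bM$ and $p-1\nmid b$.
\end{proof}

\begin{theorem}
\label{thm:compare}
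For each $\epsilon>0$ there is a number $C=C_\epsilon$ such that for all
$a,b\in\Fc$ with $a\mid b$,
\begin{equation}
\label{eq:compare}
\frac{\dd(\Sc_b)}{\dd(\Sc_a)}\le\frac ab
\prod_{\substack{r\mid b/a\\ r\le Ca^\epsilon}}\frac r{r-1}.
\end{equation}
In addition, this ratio is $\ll(a/b)\log\log(8\tau(a))$.
\end{theorem}
\begin{proof}
Let $k=b/a$, and let $M'$ be $M$ with the primes dividing $k$ deleted. Let
$\gamma_a$ and $\gamma_b$ be the probabilities that $M'$ is neutral for $a$
and for $b$. If $M'$ is neutral for $b$, it is neutral for $a$, because a
common divisor of $aM'$ and $ak$ divides $a$. Also $M=M'$ with probability
$\varphi(k)/k$, independently of $M'$. Hence
\begin{equation}
\label{eq:chain}
\delta(b)\le\gamma_b\le\gamma_a\le\frac k{\varphi(k)}\delta(a).
\end{equation}
This is the argument of \cite{PW} for \eqref{eq:PW}, in our notation. We
shall show that the large prime factors of $k$ cost more than they gain.

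We may assume that $k$ has a prime factor above $Ca^\epsilon$, where $C$ is
large in terms of $\epsilon$. Let $r$ be the least one, and let $\sigma$ be
the sum of $1/\ell$ over all of them.

Suppose first that $\sigma>r^{-1/2}$. Then $t(b)\ge r$, by the first part
of Lemma \ref{lem:t}. The second part and Theorem \ref{thm:lower} now give
$\delta(b)\le\delta(a)$, which implies \eqref{eq:compare}.

Now suppose that $\sigma\le r^{-1/2}$. Let $r^v\,\|\,a$, and put
\[
b_0=2r^{v+1},\qquad\log y=r^{1/5}.
\]
Then $b_0\mid b$ and $b_0\nmid a$. Since $a<r^{1/\epsilon}$, we have
$b_0\le ar\le(\log y)^{5+5/\epsilon}$, so $b_0$ is $y$-good. Also
$\tau^*(a)\log\log(8ab_0)\ll_\epsilon r^{1/10}$. Apply Lemma
\ref{lem:single} to $b_0$ with $W=a$. The numbers $m$ so obtained are
neutral for $a$, since $b_0m\nmid am$. Those not coprime to $k$ have
reciprocal sum $\ll\sigma\le(\log y)^{-5/2}$, and we discard them. The rest
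have reciprocal sum $\gg1/\log y$. They exceed $a$, so they do not divide
$b$, and the prime $b_0m+1$ shows that they are not neutral for $b$.

Let $z=y^{100}$. For each remaining $m$ we have
$\Pr(M_{\le z}=m)\gg1/(m\log y)$. By Lemma \ref{lem:tail}, $M_{>z}$ is
neutral for $am$ with probability at least $\frac12$. When both events
occur, $M'$ is neutral for $a$ but not for $b$. Therefore
$\gamma_a-\gamma_b\gg(\log y)^{-2}=r^{-2/5}$. So
$\gamma_a-\gamma_b\ge\sigma$ for large $C$, and
\[
\gamma_b\le(1-\sigma)\gamma_a\le\gamma_a
\prod_{\ell\mid k,\ \ell>Ca^\epsilon}\Big(1-\frac1\ell\Big).
\]
Inserting this in \eqref{eq:chain} proves \eqref{eq:compare}.

For the last assertion, let $C'$ be a large absolute constant. If
$t(b)>(C'\log\tau^*(a))^3$, then $\delta(b)\le\delta(a)$ by Lemma
\ref{lem:t} and Theorem \ref{thm:lower}. Otherwise, since
$\tau^*(a)\le\tau(a)^2$, Lemma \ref{lem:t} gives
\[
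\frac k{\varphi(k)}\le\frac b{\varphi(b)}\ll\log(2t(b))\ll\log\log(8\tau(a)),
\]
and we use \eqref{eq:chain}.
\end{proof}

\subsection{The limits of the comparison}

\begin{theorem}
\label{thm:sharp}
{\rm(i)} Each $a\in\Fc$ has a sequence of proper multiples $b\in\Fc$ with
$P^-(b/a)\to\infty$ and $\dd(\Sc_b)\sim(a/b)\dd(\Sc_a)$.

{\rm(ii)} If every prime factor of $k$ is $1\pmod3$, then
\[
\sup\{\dd(\Sc_{ka})/\dd(\Sc_a):a\in\Fc,\ ka\in\Fc\}=1/\varphi(k).
\]
\end{theorem}
\begin{remark}
The ratio $k/\varphi(k)$ is unbounded on the numbers in (ii). So there is
no constant $C$ with $\dd(\Sc_b)\le C(a/b)\dd(\Sc_a)$ for all pairs
$a\mid b$ in $\Fc$, and some dependence on $a$ is needed in both parts of
Theorem \ref{thm:compare}.
\end{remark}
\begin{proof}
Given $W$ and even numbers $b_1,b_2,\dots$, apply Lemma \ref{lem:single}
successively to $b_i$ and $Wm_1\cdots m_{i-1}$, each time with $y$ very
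large. Here $b_i$ may depend on the earlier choices. We obtain numbers
$m_1,m_2,\dots$, coprime to $W$ and to each other, with $P^-(m_i)$ as large
as we please, $\tau^*(m_i)\le3^{100}$, and $b_im_i+1$ prime. Moreover,
\begin{equation}
\label{eq:only}
p-1\mid Wm_1\cdots m_j\quad\Longrightarrow\quad
p-1\mid W\ \hbox{ or }\ p-1=b_im_i\hbox{ for some }i\le j.
\end{equation}
In both parts below, $\tau^*(b)$ has a bound that is known before the $m_i$
are chosen. Given $\eta>0$, we may therefore first fix $z$ so that the
error in \eqref{eq:trunc} for $b$ is below $\eta$. We then fix an integer
$V$ with $\Pr(M_{\le z}\hbox{ divides }V)>1-\eta$.

For (i), take $W=aV$, $b_1=a$, and $b=am_1$. Then $b+1$ is prime, so
$b\in\Fc$. By \eqref{eq:only}, a divisor of $V$ that is neutral for $a$ is
neutral for $b$. So $\delta(b)\ge\delta(a)-2\eta$, while
$\delta(b)\le\delta(a)$ by Theorem \ref{thm:compare}.

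For (ii), let $Q>k$ be large and $\eta=1/Q$. Let $q_1,\dots,q_s$ be the odd
primes up to $Q$. Take $W=2kV$, all $P^-(m_i)>Q$, and
\[
b_i=2q_i\quad(i\le s),\qquad b_{s+1}=2k,\qquad b_{s+2}=2m_1\cdots m_{s+1}.
\]
Put $a=2m_1\cdots m_{s+2}$ and $b=ka$. Then $a$ is a shifted prime and $b$
is the least common multiple of the shifted primes $a$ and $2km_{s+1}$, so
both lie in $\Fc$. The primes 5 and $2q_im_i+1$ show that no prime $q\le Q$
is neutral for $a$. Thus
\[
\delta(a)\le\prod_{q\le Q}(1-1/q).
\]

Now suppose that $M_{\le Q}$ is composed of primes dividing $k$. Every even
divisor of $2kM_{\le Q}$ is then $2\pmod3$, so $M_{\le Q}$ is neutral for
$2k$. By Lemma \ref{lem:tail}, $M$ is neutral for $2k$ with conditional
probability $1-O_k((\log Q)^{-1/2})$. Suppose that it is, and that
$M_{\le z}\mid V$. We claim that $M_{\le z}$ is neutral for $b$.

Indeed, let $p-1\mid bM_{\le z}$ and apply \eqref{eq:only}. If $p-1\mid W$,
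then $p-1\mid2kM_{\le z}$, so $p-1\mid2k$. If $p-1=b_im_i$, then
$p-1\mid b$ unless $i\le s$ and $q_i\nmid k$. The latter case cannot occur,
because such a $q_i$ does not divide $bM$. Hence
\[
\delta(b)\ge\big(1-O_k((\log Q)^{-1/2})\big)
\prod_{q\le Q,\ q\nmid k}(1-1/q)-2\eta.
\]
Letting $Q\to\infty$ and recalling \eqref{eq:chain}, we get
$\delta(b)/\delta(a)\to k/\varphi(k)$.
\end{proof}

\section{The distribution of the densities}

Let $F(x)$ count the members of $\Fc$ up to $x$, and put
\[
\rho=\frac1{\log2},\qquad\beta=1-\rho+\rho\log\rho=0.08607\dots,\qquad
f(x)=\frac x{(\log x)^\beta\sqrt{\log\log x}}.
\]
The estimate $F(x)=x/(\log x)^{\beta+o(1)}$ of \cite{PW}, which rests on
\cite{FLP} and \cite{LP}, is too coarse for measuring our exceptional sets.
We measure them against $f(x)$, the function suggested by the tables in
\cite{PW}, and check along the way that this is the right scale.

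Let $g(n)=\tau^*(n)/2^{\omega(n)}$. This function is multiplicative, and
$1\le n/\varphi(n)\le g(n)^2$. The first lemma is in the spirit of the
upper bounds in \cite{LP}, \cite{MPP} and \cite{F2}.

\begin{lemma}
\label{lem:anatomy}
We have $F(x)\ll f(x)$. For each $\epsilon>0$ there is a $K$ such that, for
large $x$, all but $\epsilon f(x)$ of the $n\le x$ in $\Fc$ satisfy
\begin{equation}
\label{eq:anatomy}
|\omega(n)-\rho\log\log x|\le K,\qquad P^+(n)>x^{1/K},\qquad g(n)\le K.
\end{equation}
\end{lemma}
\begin{proof}
Let $L=\log\log x$. By de Bruijn's bound for smooth numbers, only
$O(x/\log x)$ numbers $n\le x$ have $n\le\sqrt x$, or $P^+(n)\le x^{1/L}$,
or $P^+(n)^2\mid n$. Write each other $n\in\Fc$ as $qm$, where
$q=P^+(n)\in(x^{1/2u},x^{1/u}]$ and $u\le L$ is one of $1,2,4,\dots$.

Since $n\in\Fc$, the number $dq+1$ is prime for some $d\mid m$. By
Chebyshev's bound and \eqref{eq:s1}, the number of choices of $q$ for given
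$u$ and $m$ is
\[
\ll\frac{u^2x}{m\log x}\min\Big\{1,\frac{\tau^*(m)}{\log x}\Big\}
\le\frac{u^2xg(m)}{m\log x}\min\{1,2^{\omega(m)-\rho L}\}.
\]
Let $\xi=u/(10\log x)$. For $u\ge4$ we have $m>x^{1/4}$, so in all cases
$1\ll e^{-u/40}m^\xi$. Also
\[
\sum_{P^+(m)\le x^{1/u},\ \omega(m)=k}\frac{g(m)^2}{m^{1-\xi}}
\le\frac{(L+O(1))^k}{k!}.
\]
So the sum of $g(n)$ over our numbers with given $u$ and $\omega(m)=k$ is
\[
\ll\frac{u^2e^{-u/40}x}{\log x}\min\{1,2^{k-\rho L}\}\frac{(L+O(1))^k}{k!}
\ll u^2e^{-u/40}(3/4)^{|k-\rho L|}f(x).
\]
Here we used Stirling's formula at $k=\rho L+O(1)$, and the fact that
$1/\rho$ and $\rho/2$ are both less than $3/4$. Sum over $u$ and $k$, and
use Markov's inequality for the condition on $g(n)$.
\end{proof}

We next model the numbers with about $\rho\log\log x$ prime factors. Let
$J$ be a large integer. Choose each odd prime $q\le y_J$ independently with
probability $\rho/(q-1+\rho)$, which lies in $[1/q,\rho/q]$, and let $N$ be
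the product of those chosen. Put $\theta=\rho\log100$, so that
$2^{\theta j}=\log y_j$. If $a$ is a possible value of $N$ and
$|\omega(a)-\theta J|\le K$, then
\begin{equation}
\label{eq:tilt}
\Pr(N=a)\asymp\frac{\rho^{\omega(a)}}{\varphi(a)(\log y_J)^\rho}
\asymp_K\frac{(\log y_J)^{\beta-1}}{\varphi(a)}.
\end{equation}
The variable $\omega(N_{\le y_j})$ is a sum of independent indicators, with
mean and variance $\theta j+O(1)$. The local limit theorem gives
$\Pr(\omega(N)=\lfloor\theta J\rfloor)\gg J^{-1/2}$ and
\begin{equation}
\label{eq:local}
\max_k\Pr(\omega(N_{\le y_j})=k)\ll J^{-1/2}\qquad(J/2\le j\le J).
\end{equation}
The last bound remains true if any one prime is disregarded.

Say that an odd prime $q$ is {\it covered} if there is a prime $p$ with
\[
q\mid p-1\qquad\hbox{and}\qquad p-1\mid2\,{\rm lcm}(N,q).
\]
This does not depend on whether $q$ was chosen. Covered primes that divide
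$N$ will help to build members of $\Fc$, and covered primes that do not
divide $N$ will fail to be neutral.

\begin{proposition}
\label{prop:cover}
Let $K,\epsilon>0$. Let the integer $S$ be large in terms of these, and $J$
large in terms of $S$. Outside an event of probability at most
$\epsilon J^{-1/2}$, the condition $|\omega(N)-\theta J|\le K$ implies the
following.
\begin{enumerate}
\item[(a)] $N\le y_{J+S}$ and $\omega(N_{>y_{J-S}})\le S^2$.
\item[(b)] Every prime $q\le y_{J-S}$ dividing $N$ is covered.
\item[(c)] The uncovered odd primes $q\le y_{J-S}$ have reciprocal sum at
most $1$.
\end{enumerate}
\end{proposition}
\begin{proof}
Implied constants may depend on $K$. Let $\Omega$ be the event
$|\omega(N)-\theta J|\le K$. By \eqref{eq:local}, the probability that
$\Omega$ holds and $q\mid N$ is $\ll J^{-1/2}/q$. Hence
\begin{equation}
\label{eq:means}
\EE(1_\Omega\log N_{\le y_j})\ll\frac{\log y_j}{\sqrt J},\qquad
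\EE\big(1_\Omega\,\omega(N_{>y_{J-S}})\big)\ll\frac S{\sqrt J}.
\end{equation}
So the part of $\Omega$ where (a) fails has probability
$O(S^{-1}J^{-1/2})$.

As in \cite{F}, we view the prime factors as a random walk, here running
down from the top. Put
\[
Z_i=\theta i-\omega(N_{>y_{J-i}}).
\]
Let $s$ run over the numbers $S,2S,4S,\dots$ up to $J/2$, and write
$h=\lfloor s^{1/10}\rfloor$. Let $\Ec_s$ be the event that some $i\le s$
satisfies
\begin{equation}
\label{eq:high}
Z_i\ge2\theta h+K,\qquad N_{\le y_{J-i}}\le y_{J-i+h-1}.
\end{equation}
Such an $i$ is at least $2h$, since $Z_i\le\theta i$. We claim that
\begin{equation}
\label{eq:Es}
\Pr(\Omega\setminus\Ec_s)\ll s^{-2/5}J^{-1/2}.
\end{equation}

The numbers of chosen primes in the blocks $(y_j,y_{j+1}]$ are independent.
By Mertens' theorem and Le Cam's inequality, the $j$th is within
$O(100^{-j})$ in total variation of a Poisson variable of mean $\theta$.
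A random walk with independent, identically distributed steps of mean zero
and finite positive variance stays below $H\ge1$ for $s$ steps with
probability $O(H/\sqrt s)$; see \cite[Lemma 3.3]{PP}. So the first
condition in \eqref{eq:high} fails for all $i\le s$ with probability
$O(s^{-2/5})$. This event depends only on the primes above $y_{J-s}$, so by
\eqref{eq:local} its intersection with $\Omega$ has probability
$O(s^{-2/5}J^{-1/2})$. By \eqref{eq:means}, the part of $\Omega$ where the
second condition fails for some $i\le s$ has probability
$O(s100^{-h}J^{-1/2})$. This proves \eqref{eq:Es}.

Now fix an odd prime $q\le y_{J-S}$, and take the largest of our values $s$
with $q\le y_{J-s}$. The primes belonging to a given $s$ have reciprocal
sum $O(s)$. For $2h\le i\le s$, let $N_i$ be the product of the chosen
primes up to $y_{J-i}$ other than $q$. Let $\Bc_q$ be the event that $q$ is
uncovered and that some such $i$ satisfies
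\begin{equation}
\label{eq:Ni}
\theta(J-i+2h)-1\le\omega(N_i)\le\theta J+K,\qquad N_i\le y_{J-i+h-1}.
\end{equation}
If $\Omega$ and $\Ec_s$ hold and $q$ is uncovered, then $\Bc_q$ holds. Note
that $\Bc_q$ is independent of the event $q\mid N$.

To estimate $\sum_q\Pr(\Bc_q)/q$ we first set aside two cases. By Lemma
\ref{lem:balanced}, the probability that some $N_i$ is not $y_J$-balanced
is $O(100^{-J/20})$. This contributes $O(J100^{-J/20})$ to the sum. Next,
$2qd$ may be $y_j$-bad for some $j\ge J/2$ and some $d\mid N$ with
$q\nmid d$. A given $d$ divides $N$ with probability at most $\tau(d)/d$.
So by Lemma \ref{lem:good}(i), this case contributes
\[
\ll\sum_{j\ge J/2}\ \sum_{b\ y_j\text{-bad}}\frac{\tau(b)^2}b\ll100^{-J/2}.
\]

For given $i$, condition \eqref{eq:Ni} allows $O(s)$ values of
$\omega(N_i)$, so it has probability $O(sJ^{-1/2})$ by \eqref{eq:local}. It
implies that
\[
2qN_i\le y_j,\qquad\tau(N_i)\ge\log y_j\qquad(J-i+h\le j<J-i+2h).
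\]
Fix such a value of $N_i$ that is $y_J$-balanced and has $2qd$ $y_j$-good
for all $d\mid N_i$ and all these $j$. The $h$ blocks $(y_j,y_{j+1}]$ lie
between $y_{J-i}$ and $y_J$, and Lemma \ref{lem:block}(ii) applies to each
with $b=2q$. A success in any block covers $q$. So $q$ is uncovered with
conditional probability at most $(1-c_1)^h$. Summing over $i$ and $q$, we
find that
\[
\sum_q\frac{\Pr(\Bc_q)}q\ll J^{-1/2}\sum_ss^3(1-c_1)^h+J100^{-J/20}.
\]

The left side bounds the probability that $\sum_q1_{\Bc_q}/q>1$. When
multiplied by $\rho$, it also bounds the probability that $\Bc_q$ holds for
some $q\mid N$. Together with \eqref{eq:Es} this gives (b) and (c), since
$\sum_s\big(s^{-2/5}+s^3(1-c_1)^h\big)$ tends to 0 as $S\to\infty$,
uniformly in $J$.
\end{proof}

\begin{lemma}
\label{lem:count}
For each $\eta>0$ and all large $x$, there are $\gg_\eta f(x)$ numbers
$n\in\Fc\cap(x/2,x]$ with $\tau^*(n)\le\eta\log x$.
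\end{lemma}
\begin{proof}
Let $k=\lfloor\theta J\rfloor$. The sum of $g(a)/\varphi(a)$ over the
values $a$ of $N$ with $\omega(a)=k$ is at most
\[
(\log\log y_J+O(1))^k/k!\ll(\log y_J)^{1-\beta}J^{-1/2}.
\]
So by \eqref{eq:tilt} and Markov's inequality, there are absolute constants
$K_0,c>0$ with
\[
\Pr(\omega(N)=k,\ g(N)\le K_0)\ge3cJ^{-1/2}.
\]
Apply Proposition \ref{prop:cover} with $K=1$, $\epsilon=c$, and $S$ large
in terms of $\eta$. Put $y=x^{1/80}$, and define $J$ by
$y_{J+S+1}\le y<y_{J+S+2}$.

Let $\Ac$ be the set of values $a$ of $N$ with $\omega(a)=k$ and
$g(a)\le K_0$ for which (a) and (b) hold, $a_{\le y_{J-S}}$ is
$y$-balanced, and no divisor of $2a$ is $y$-bad. By Lemmas
\ref{lem:balanced} and \ref{lem:good}(i), the last two conditions fail with
probability $o(J^{-1/2})$. So $\Pr(N\in\Ac)\ge cJ^{-1/2}$. Since
$a/\varphi(a)\le K_0^2$, we get from \eqref{eq:tilt} that
\[
\frac x{\log x}\sum_{a\in\Ac}\frac1a\gg_Sf(x).
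\]

For $a\in\Ac$, apply Lemma \ref{lem:block}(i) to the number
$a_{\le y_{J-S}}$, with $b=2a_{>y_{J-S}}$ and $X=x/(4a)$. This is allowed,
since $2a\le y$ and $\tau(a_{\le y_{J-S}})\ge2^{k-S^2}\gg_S\log y$. We
obtain $\gg_Sx/(a\log x)$ numbers $n=2am\in(x/2,x]$ with $m\in\Rc_y$, each
having a shifted prime divisor that is a multiple of $bm$. The remaining
primes of $n$ divide it only once and are covered, so $n\in\Fc$. Different
pairs $a,m$ give different numbers $n$. Finally,
$\tau^*(n)\ll2^k\ll100^{-S}\log x$ with absolute constants.
\end{proof}

\begin{theorem}
\label{thm:typical}
Let $\psi(n)\to\infty$. As $x\to\infty$, all but $o(F(x))$ of the numbers
$n\le x$ in $\Fc$ satisfy
\[
\frac1{\psi(n)\,n\log n}\le\dd(\Sc_n)\le\frac{\psi(n)}{n\log n}.
\]
The assertion is false for every bounded function $\psi$.
\end{theorem}
\begin{proof}
By Lemmas \ref{lem:anatomy} and \ref{lem:count}, $F(x)\asymp f(x)$. For the
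first assertion it therefore suffices to show, for each $\epsilon>0$, that
$\delta(n)\asymp_\epsilon1/\log x$ with at most $2\epsilon f(x)$
exceptions. By Lemma \ref{lem:anatomy} we may assume \eqref{eq:anatomy}.
Then $\tau^*(n)\le K2^K\log x$, and Theorem \ref{thm:lower} gives the lower
bound.

For the upper bound, define $J$ by $y_J\le x^{1/K}<y_{J+1}$. Let $a(n)$ be
the product of the odd primes up to $y_J$ that divide $n$. As $n$ has at
most $100K$ prime factors above $y_J$, we have
$|\omega(a(n))-\theta J|\le K'$, where $K'$ depends only on $K$.

Since $P^+(n)>y_J$, the sieve shows that $O(x/(n_1\log y_J))$ of our
numbers have a given value $n_1$ of $n_{\le y_J}$. The sum of $1/n_1$ over
the even $n_1$ with $a(n_1)=a$ and $P^+(n_1)\le y_J$ is $1/\varphi(a)$. By
\eqref{eq:tilt}, the number of our $n$ with $a(n)=a$ is therefore
\[
\ll_Kf(x)J^{1/2}\Pr(N=a).
\]
Apply Proposition \ref{prop:cover} with $K'$ and a sufficiently small
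tolerance. It gives an $S$, depending only on $\epsilon$, such that (c)
holds for $N=a(n)$ with at most $\epsilon f(x)$ further exceptions.

Take one of the remaining $n$. If $q\nmid n$ is covered, the prime $p$
covering it has $p-1\mid nq$ and $p-1\nmid n$. So a product that is neutral
for $n$ is divisible by no such $q$. By (c) and Mertens' theorem,
\[
\delta(n)\le\prod_{\substack{q\le y_{J-S},\ q\nmid n\\ q\text{ covered}}}
\Big(1-\frac1q\Big)\ll\frac n{\varphi(n)}\frac1{\log y_{J-S}}
\ll_\epsilon\frac1{\log x}.
\]

For the last assertion, fix $C$ and take $\eta$ small in Lemma
\ref{lem:count}. By Theorem \ref{thm:lower}, a positive proportion of the
members of $\Fc$ have $\dd(\Sc_n)>C/(n\log n)$.
\end{proof}

\subsection{Further problems}

Theorems \ref{thm:lower} and \ref{thm:upper} place the minimal order of
$n\,\dd(\Sc_n)$ between $n^{-(\log2+o(1))/\log\log n}$ and
$n^{-c'/\log\log n}$. We expect that $\log2$ is the right constant, but we
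have not proved this. Lemma \ref{lem:block} succeeds in each block with
only a small probability, and that limits the exponent in Theorem
\ref{thm:upper}.

The examples in Theorem \ref{thm:sharp}(ii) have large $a$, and it remains
possible that $\dd(\Sc_n)\le(2/n)\dd(\Sc_2)$ for every $n\in\Fc$. Our
results give this for almost all $n\in\Fc$, and for all $n\in\Fc$ with
$P^-(n/2)$ sufficiently large. We have not made the constants explicit, so
we do not improve the bound $\dd(\Sc_4)\le\frac34\dd(\Sc_2)$ of \cite{PW},
nor decide whether $\dd(\Sc_4)>\dd(\Sc_6)$.

Finally, Theorem \ref{thm:typical} suggests that $n\log n\cdot\dd(\Sc_n)$
may have a limiting distribution on $\Fc\cap[1,x]$, possibly one that
depends on the fractional part of $\log\log x/\log2$.

\end{document}
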